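\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Irrational $p$-adic zeros of the Tribonacci sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Write $\lambda_1,\lambda_2,\lambda_3$ for the roots of
$$
P(X)=X^3-X^2-X-1,
$$
and put $c_i=\lambda_i/P'(\lambda_i)$. The \textit{Tribonacci sequence} is
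$$
T(n)=c_1\lambda_1^n+c_2\lambda_2^n+c_3\lambda_3^n\qquad(n\in\Z).
$$
Each term is the sum of the three preceding ones, and $T(0)=0$, $T(1)=T(2)=1$. Marques and Lengyel~\cite{ML} found a closed formula for the $2$-adic valuation of $T(n)$ and predicted a similar formula for every prime~$p$.

\begin{conjecture}[Marques and Lengyel]
\label{cint}
There is a modulus~$Q$ with the following property. On each residue class $i \pmod Q$, with finitely many~$n$ excepted, either $\nu_p(T(n))$ is constant, or
$$
\nu_p(T(n))=\kappa_i+m_i\nu_p(n-a_i)
$$
with some $\kappa_i\in\Z$, $m_i\in\Z_{>0}$ and $a_i\in\Z$.
\end{conjecture}

Call $b\in\Z_p$ a \textit{$p$-adic zero} of~$T$ if there are integers~$n_k$ with $n_k\to b$ and $T(n_k)\to0$ in~$\Z_p$. A zero $b\notin\Z$ refutes the conjecture for~$p$. Indeed, infinitely many distinct~$n_k$ lie in one class modulo~$Q$, and on that class the conjecture forces $n_k\to a_i$, that is, $b=a_i$.

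Bilu, Luca, Nieuwveld, Ouaknine and Worrell \cite[Theorem~1.5]{BLNOW} proved that $1/3$ and $-5/3$ are $p$-adic zeros whenever $p\equiv2\pmod3$ and~$P$ splits over~$\Q_p$. Thus Conjecture~\ref{cint} fails on a set of primes of density $1/12$. This led them to a weaker statement.

\begin{conjecture}[Conjecture~1.6 of~\cite{BLNOW}]
\label{crat}
Conjecture~\ref{cint} holds for~$p$ if the~$a_i$ are allowed to be rational.
\end{conjecture}

By the same reasoning, an irrational $p$-adic zero refutes Conjecture~\ref{crat}. Such zeros were found in~\cite{BLNOW} by computer for most $p<600$, and that article ends with the following prediction.

\begin{conjecture}[Conjecture~10.1 of~\cite{BLNOW}]
\label{cdens}
Each of the following sets is infinite, and even has positive lower density:
\begin{enumerate}
\item[(i)] the primes for which Conjecture~\ref{cint} holds;
\item[(ii)] the primes for which Conjecture~\ref{crat} fails.
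\end{enumerate}
\end{conjecture}

Since then, the same authors~\cite{TRZ} have listed the rational numbers that can be $p$-adic zeros of~$T$. Bacik~\cite{Ba} studied, for general recurrences, when a rational number is a $p$-adic zero for infinitely many~$p$. Bacik, Ouaknine, Purser and Worrell~\cite{BOPW} gave an algorithm for finding the zeros at a given prime, and Baker, Luca and Porrill~\cite{BLP} treated $p=11$. To our knowledge, Conjecture~\ref{crat} has so far been disproved for only finitely many primes.

Our main result proves part~(ii) of Conjecture~\ref{cdens} unconditionally.

\begin{theorem}
\label{thirr}
Let $p\notin\{3,5,31\}$ be a prime such that~$P$ is irreducible modulo~$p$ and~$2$ is a cube modulo~$p$. Then there exist integers~$\ell$ and $s\ge1$ and an \textbf{irrational} $b\in\Z_p$ such that
$$
\nu_p(T(n))=s+\nu_p(n-b)\qquad\text{for all } n\equiv\ell\pmod{p^2+p+1}.
$$
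In particular, Conjecture~\ref{crat} fails for every such~$p$. These primes have density $2/9$.
\end{theorem}

The heuristic for part~(ii) in \cite[Section~10]{BLNOW} rests on two unproved assumptions. The period of~$T$ modulo~$p$ should often be long, which gives new zeros modulo~$p$. Certain Fermat quotients should behave randomly, which lets those zeros lift to new zeros in~$\Z_p$. We avoid both assumptions by means of an identity over $\Q(\sqrt{-11})$, Proposition~\ref{pidentity}. It produces two explicit zeros modulo~$p$. For example,
\begin{equation}
\label{eexample}
p\ \Bigm|\ T\Bigl(-\frac{10p+1}{3}\Bigr)
\end{equation}
when $p\equiv2\pmod3$ and~$P$ is irreducible modulo~$p$. We show that at least one of the two zeros lifts, whatever the Fermat quotients are.

Next we give the definitive form of \cite[Theorem~1.5]{BLNOW}, by finding all primes with a non-integral rational zero. Put $\K=\Q(\lambda_1,\lambda_2,\lambda_3)$ and $\mu_i=1+\lambda_i^{-1}$, and let~$N$ be the period of~$T$ modulo~$p$.

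\begin{theorem}
\label{thrat}
For a prime $p\ne2,3,11$ the following are equivalent.
\begin{enumerate}
\item[(a)] Modulo a prime of~$\K$ above~$p$, the orders of $\mu_1/\mu_3$ and $\mu_2/\mu_3$ are coprime to~$3$.
\item[(b)] For each $a\in\{1/3,-5/3\}$ there is an integer~$\ell$ such that
$$
\nu_p(T(n))\ge1+\nu_p(n-a)\qquad\text{for all } n\equiv\ell\pmod N.
$$
\item[(c)] The sequence~$T$ has a $p$-adic zero in $\Q\smallsetminus\Z$.
\end{enumerate}
The set~$\calS$ of these primes has density exactly $409/936=0.4369\ldots$, and Conjecture~\ref{cint} fails for every $p\in\calS$.
\end{theorem}

Our last result is conditional. Call $p>3$ a \textit{Wieferich prime} for~$T$ if~$T$ has the same period modulo~$p$ and modulo~$p^2$. No such prime is known; see \cite[Section~4]{BLP}.

\begin{theorem}
\label{thgrh}
Assume the Riemann Hypothesis for Dedekind zeta functions. Consider the primes~$p$ modulo which~$P$ has exactly one root. Outside a set of density~$0$, each of them is a Wieferich prime for~$T$ or is such that~$T$ has an irrational $p$-adic zero. Consequently, the primes that are Wieferich or violate Conjecture~\ref{crat} have lower density at least $2/9+1/2=13/18$.
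\end{theorem}

Proofs of the hypothesis made here have just been announced; see~\cite{ERH}. We keep it explicit, and it plays no role in Theorems~\ref{thirr} and~\ref{thrat}. We do not prove part~(i) of Conjecture~\ref{cdens}.

\paragraph{Plan of the article}
Section~\ref{sident} contains the algebraic identities. In Section~\ref{slift} we interpolate~$T$ and obtain a criterion for the existence of an irrational zero. The three theorems are proved in Sections~\ref{sirr},~\ref{srat} and~\ref{sgrh}. Section~\ref{sopen} describes what is left open.

\paragraph{Conventions}
Density means natural density within the set of primes. Since~$P$ has discriminant $-44$, we have $\Gal(\K/\Q)=S_3$, and only~$2$ and~$11$ ramify in~$\K$. The maximal abelian subfield of~$\K$ is $\Q(\sqrt{-11})$, so the only roots of unity in~$\K$ are~$\pm1$. For $p\ne2,11$ we denote by $d\in\{1,2,3\}$ the order of a Frobenius element at~$p$ in~$S_3$. We fix embeddings of~$\overline\Q$ into~$\mathbb C$ and into~$\overline\Q_p$.

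\section{Identities for the roots}
\label{sident}

Let $R=\Z[X]/(P)$, let~$\lambda$ be the class of~$X$, and put $\mu=1+\lambda^{-1}=\lambda^2-\lambda$. A short calculation gives
\begin{equation}
\label{emu}
\mu^2=\lambda^2-1,\qquad \lambda=\mu^2-\mu+1,\qquad \mu^3=2\lambda.
\end{equation}
Hence $1,\mu,\mu^2$ is a basis of~$R$, and $\mu_1,\mu_2,\mu_3$ are the roots of
\begin{equation}
\label{ecubic}
X^3-2X^2+2X-2,
\end{equation}
which also has discriminant $-44$.

Let $\tau(x)$ be the coefficient of~$\mu^2$ in~$x$. By~\eqref{emu} we have $\tau(1)=0$ and $\tau(\lambda)=\tau(\lambda^2)=1$. Therefore
$$
T(n)=\tau(\lambda^n),\qquad \tau(x)=c_1x_1+c_2x_2+c_3x_3,
$$
where the \textit{component}~$x_i$ is the image of~$x$ under $\lambda\mapsto\lambda_i$. We keep this notation after extending scalars. The kernel of~$\tau$ is spanned by~$1$ and~$\mu$.

\subsection{The rational zeros}

Put $\calQ_T=\{0,\,1/3,\,-1,\,-5/3,\,-4,\,-17\}$. For $a\in\calQ_T$ we have $\tau(\mu^{3a})=0$, because
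\begin{equation}
\label{esix}
\begin{aligned}
\mu^0&=1, & \mu^{1}&=\mu, & 2\mu^{-3}&=-1+\mu,\\
4\mu^{-5}&=2-\mu,\quad & 2^4\mu^{-12}&=-3+2\mu,\quad & 2^{17}\mu^{-51}&=159-103\mu.
\end{aligned}
\end{equation}
These relations are classical in another form: $2^{n-1}\tau(\mu^{1-n})$ is Berstel's sequence, with its six zeros $0,1,4,6,13,52$; see~\cite{Be}. We need the following converse.

\begin{theorem}[{\cite[Theorem~1.10]{TRZ}}]
\label{thtrz}
Let $a\in\Q$. Suppose that $\sum_i\xi_ic_i\lambda_i^a=0$ for some roots of unity~$\xi_i$ and some determinations of the powers~$\lambda_i^a$. Then $a\in\calQ_T$.
\end{theorem}

The roots of unity are essentially unique. This is stated in \cite[Theorem~2.2]{BLNOW}, and we include a short proof.

\begin{lemma}
\label{lrigid}
Let $a\in\Q$ and $k\in\Z_{>0}$ satisfy $ka\in\Z$. Let $x_1,x_2,x_3\in\overline\Q$ satisfy $x_i^k=\lambda_i^{ka}$ and $\sum_ic_ix_i=0$. Then $a\in\calQ_T$, and $x_i/\mu_i^{3a}$ does not depend on~$i$.
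\end{lemma}

\begin{proof}
Theorem~\ref{thtrz} gives $a\in\calQ_T$. Number the roots so that~$\lambda_1$ is real. Since $(x_i/\mu_i^{3a})^k=2^{-ka}$, we can write $x_i=c\,\xi_i\mu_i^{3a}$, where $c\neq0$, the~$\xi_i$ are roots of unity and $\xi_1=1$.

The non-zero numbers $y_i=c_i\mu_i^{3a}$ are permuted by~$S_3$. The number~$y_1$ is real, $y_3=\overline{y_2}$, and
$$
y_1+y_2+y_3=0=y_1+\xi_2y_2+\xi_3y_3.
$$
Both $y_2$ and $\xi_2y_2$ lie on the two circles $|z|=|y_2|$ and $|z+y_1|=|y_3|$, whose centres are real and distinct. Hence $\xi_2y_2$ is~$y_2$ or $\overline{y_2}=y_3$.

In the latter case $\xi_2\in\K$, so $\xi_2=\pm1$ and $y_2^2=y_3^2$. Conjugation gives $y_1^2=y_2^2=y_3^2$, which is incompatible with $y_1+y_2+y_3=0$. So $\xi_2=1$, and then $\xi_3=1$.
\end{proof}

\subsection{An identity over $\Q(\sqrt{-11})$}

The list~\eqref{esix} acquires two more entries if we allow products of powers of two conjugates of~$\mu$.

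\begin{proposition}
\label{pidentity}
For a $3$-cycle $\sigma\in S_3$ put $\vartheta_\sigma=\frac12\sum_i\mu_i\mu_{\sigma(i)}^2$. The two numbers~$\vartheta_\sigma$ are the two roots of $X^2+X+3$, and
\begin{equation}
\label{ekey}
\boxed{\,16\,\mu_i^{-1}\mu_{\sigma(i)}^{-10}=2+\vartheta_\sigma\mu_i\,}\qquad(i=1,2,3).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{ecubic}, all three elementary symmetric functions of the~$\mu_i$ equal~$2$. Hence the power sums $\sum_i\mu_i^k$ for $k=1,2,3,4$ are $2,0,2,8$, and
$$
\sum_i\mu_i\mu_{\sigma(i)}=2,\qquad \sum_i\mu_i^2\mu_{\sigma(i)}^2=-4.
$$
Write $\vartheta=\vartheta_\sigma$ and $\vartheta'=\vartheta_{\sigma^{-1}}=\frac12\sum_i\mu_i^2\mu_{\sigma(i)}$. Then $2\vartheta+2\vartheta'=2\cdot2-3\cdot2=-2$, while $(2\vartheta-2\vartheta')^2$ is the discriminant $-44$. So $\vartheta+\vartheta'=-1$ and $\vartheta\vartheta'=3$.

Since $4\mu^{-5}=2-\mu$, the left-hand side of~\eqref{ekey} is $w_i=(2-\mu_{\sigma(i)})^2/\mu_i$. Expanding the square, we find
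\begin{align*}
\sum_iw_i\mu_i&=12-8+0=4,\\
\sum_iw_i\mu_i^2&=8-8+2\vartheta=2\vartheta,\\
\sum_iw_i\mu_i^3&=0-8\vartheta'-4=4+8\vartheta.
\end{align*}
By the values of the power sums, $\sum_i(2+\vartheta\mu_i)\mu_i^k$ takes the same three values for $k=1,2,3$. The matrix $(\mu_i^k)_{1\le i,k\le3}$ is invertible, and~\eqref{ekey} follows.
\end{proof}

\section{$p$-adic interpolation and lifting of zeros}
\label{slift}

From now on $p\ne2,3,11$. The ring $A=R\otimes\Z_p$ is a product of rings of integers of unramified extensions of~$\Q_p$. Every $x\in A^\times$ factors uniquely as
$$
x=\omega(x)\exp(\log x),
$$
where $\omega(x)$ has finite order and $\log x\in pA$. The maps~$\omega$ and $\log$ are homomorphisms, and $\omega(x)$ depends only on~$x$ modulo~$p$. We write $[x]$ for the class of~$x$ in the finite group
$$
G=(A/pA)^\times/\F_p^\times .
$$
Put $L=\log\lambda$. By~\eqref{emu},
\begin{equation}
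\label{elog}
[\lambda]=[\mu]^3,\qquad \log\mu=\tfrac13(L+\log2).
\end{equation}
Since~$\lambda$ has norm~$1$ and infinite order, $L$ has trace~$0$ and $L\ne0$. Let $s\ge1$ be the largest integer with $L\in p^sA$.

The pairing $(x,y)\mapsto\tau(xy)$ on~$R$ is unimodular, so the period of~$T$ modulo any~$m$ is the order of~$\lambda$ in $R/mR$. In particular, $N$ is the order of $\omega(\lambda)$, and~$p$ is a Wieferich prime for~$T$ exactly when $s\ge2$. In this section~$s$ is arbitrary.

For $\ell\in\Z$ define
$$
h_\ell(z)=\tau\bigl(\omega(\lambda)^\ell\exp(zL)\bigr)\qquad(z\in\Z_p).
$$
Up to an affine change of variable, these are Skolem's interpolating functions, as used in \cite[Section~4]{BLNOW}. We have $T(n)=h_\ell(n)$ for $n\equiv\ell\pmod N$. Each class modulo~$N$ is dense in~$\Z_p$, because $p\nmid N$. Hence the $p$-adic zeros of~$T$ are exactly the zeros of the functions~$h_\ell$.

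\begin{lemma}
\label{lratzero}
If $a\in\Q\cap\Z_p$ and $h_\ell(a)=0$, then $a\in\calQ_T$ and $[\lambda]^\ell=[\mu]^{3a}$.
\end{lemma}

\begin{proof}
Put $w=\omega(\lambda)^\ell\exp(aL)$, and let~$k$ be~$N$ times the denominator of~$a$. Then $\tau(w)=0$ and $w^k=\lambda^{ka}$. By Lemma~\ref{lrigid} we have $a\in\calQ_T$, and the unit $w\mu^{-3a}$ has three equal components. It therefore lies in~$\Z_p^\times$, and $[\lambda]^\ell=[w]=[\mu]^{3a}$.
\end{proof}

\begin{lemma}
\label{lrecentre}
Let $x\in A^\times$ satisfy $[x]=[\lambda]^\ell$, and let $M\in pA$ satisfy $\log x-M\in p\Z_p$. Then there is $c\in\Z_p^\times$ such that
$$
h_\ell(z)=c\,\tau\bigl(x\exp(zL-M)\bigr)\qquad(z\in\Z_p).
$$
\end{lemma}

\begin{proof}
We have $\lambda^\ell\equiv ux\pmod p$ with $u\in\Z_p^\times$. Hence
$$
\omega(\lambda)^\ell=\omega(u)\,x\exp(-\log x)=c\,x\exp(-M),
$$
where $c=\omega(u)\exp(M-\log x)\in\Z_p^\times$.
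\end{proof}

The next lemma says that the derivative condition in Hensel's Lemma cannot fail at two different points of~$G$.

\begin{lemma}
\label{ltwo}
Let $x,x'\in A^\times$ satisfy $\tau(x)=\tau(x')=0$ and $[x]\ne[x']$. Then at least one of $\tau(xL)$ and $\tau(x'L)$ has valuation exactly~$s$.
\end{lemma}

\begin{proof}
Put $L_0=p^{-s}L$, and suppose that $\tau(xL_0)\equiv\tau(x'L_0)\equiv0\pmod p$. Modulo~$p$ the elements $x,x'$ are linearly independent, so they span the kernel of~$\tau$. Hence
$$
\tau(L_0)\equiv\tau(\mu L_0)\equiv0\pmod p.
$$
The first congruence gives $L_0\equiv u+v\mu$ with $u,v\in\Z_p$, and the second gives $v\equiv0$. Taking the trace, we get $3u\equiv0$. Thus $L_0\in pA$, contrary to the definition of~$s$.
\end{proof}

Call $x\in A^\times$ \textit{admissible} if it has the following properties:
\begin{enumerate}
\item[(A1)] $\tau(x)=0$;
\item[(A2)] $[x]$ is a power of $[\lambda]$;
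\item[(A3)] $\log x\in p\Z_p+p^sA$;
\item[(A4)] $[x]\ne[\mu]^{3a}$ for every $a\in\calQ_T$.
\end{enumerate}

\begin{proposition}
\label{plift}
Suppose that there are two admissible elements with different classes in~$G$. Then there exist $\ell\in\Z$ and $b\in\Z_p\smallsetminus\Q$ such that
$$
\nu_p(T(n))=s+\nu_p(n-b)\qquad\text{for all } n\equiv\ell\pmod N.
$$
In particular, $b$ is an irrational $p$-adic zero of~$T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{ltwo}, one of the two elements, say~$x$, satisfies $\nu_p(\tau(xL))=s$. Using (A2) and (A3), choose~$\ell$ with $[x]=[\lambda]^\ell$ and $M\in p^sA$ with $\log x-M\in p\Z_p$. Lemma~\ref{lrecentre} and (A1) give $h_\ell=c\,p^sg$, where $c\in\Z_p^\times$ and
$$
g(z)=\sum_{k\ge1}\frac{\tau\bigl(x(zL-M)^k\bigr)}{p^s\,k!}.
$$
The $k$th term is a polynomial in~$z$ whose coefficients have valuation at least
$$
(k-1)s-\nu_p(k!)\ge(k-1)\Bigl(1-\frac1{p-1}\Bigr).
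$$
This bound is positive for $k\ge2$ and tends to infinity. Hence $g(z)=\sum_j\beta_jz^j$ with $\beta_j\in\Z_p$ and $\beta_j\to0$. Moreover, $\beta_1\equiv p^{-s}\tau(xL)\not\equiv0\pmod p$, and $p\mid\beta_j$ for $j\ge2$.

By Hensel's Lemma, $g$ has a zero $b\in\Z_p$. For $z\ne b$ we have
$$
\frac{g(z)}{z-b}=\sum_{j\ge1}\beta_j\frac{z^j-b^j}{z-b}\equiv\beta_1\pmod p,
$$
which gives the valuation formula. If~$b$ were rational, Lemma~\ref{lratzero} would contradict (A4).
\end{proof}

\section{Proof of Theorem~\ref{thirr}}
\label{sirr}

Here $d=3$. Thus~$A$ is the ring of integers of the unramified cubic extension of~$\Q_p$, and~$G$ is cyclic of order $p^2+p+1$. Since~$\lambda$ has norm~$1$, we have $N\mid p^2+p+1$.

\begin{lemma}
\label{lcube}
When $d=3$, the order of $[\mu]$ is coprime to~$3$ if and only if~$2$ is a cube modulo~$p$. The primes with $d=3$ satisfying this condition have density $2/9$.
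\end{lemma}

\begin{proof}
For $p\equiv2\pmod3$ both conditions always hold. For $p\equiv1\pmod3$ we have $\nu_3(p^2+p+1)=1$. So the first condition says that $\mu^{(p^2+p+1)/3}$ reduces to an element of~$\F_p$. As~$\mu$ has norm~$2$, this means
$$
1\equiv\mu^{(p^2+p+1)(p-1)/3}\equiv2^{(p-1)/3}\pmod p,
$$
which is the second condition.

The $S_3$-fields $\K$ and $\Q(\sqrt[3]2,\sqrt{-3})$ have different quadratic subfields, so they are linearly disjoint. By Chebotarev's theorem, the primes modulo which~$P$ has no root and $X^3-2$ has a root have density $\frac13\cdot\frac23$.
\end{proof}

Now let~$p$ be as in the theorem, and let~$\varphi$ be the Frobenius automorphism of~$A$. Both~$\varphi$ and~$\varphi^2$ permute the roots of~\eqref{ecubic} cyclically. Proposition~\ref{pidentity} gives
$$
x^{(j)}:=16\,\mu^{-1}\varphi^j(\mu)^{-10}=2+\vartheta_j\mu\qquad(j=1,2),
$$
where $\vartheta_1,\vartheta_2$ are the roots of $X^2+X+3$. By their definition they are fixed by~$\varphi$, so they lie in~$\Z_p$. They are distinct modulo~$p$ because $p\ne11$. Hence the units $x^{(1)}$ and $x^{(2)}$ have different classes in~$G$. We check that they are admissible.

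\medskip\noindent
(A1) This holds because $x^{(j)}\in\Z_p+\Z_p\mu$.

\medskip\noindent
(A2) We have $[x^{(j)}]=[\mu]^{-1-10p^j}$. By Lemma~\ref{lcube} the order of $[\mu]$ is coprime to~$3$, so $[\mu]$ is a power of $[\mu]^3=[\lambda]$.

\medskip\noindent
(A3) By~\eqref{elog},
$$
\log x^{(j)}=\tfrac13\log2-\tfrac13\bigl(L+10\varphi^j(L)\bigr),
$$
and both~$L$ and $\varphi^j(L)$ lie in $p^sA$.

\medskip\noindent
(A4) Suppose that $2+\vartheta_j\mu$ is proportional modulo~$p$ to one of the six right-hand sides $u+v\mu$ in~\eqref{esix}. Then $2v\equiv\vartheta_ju$, and so~$p$ divides $3u^2+2uv+4v^2$. In the order of~\eqref{esix}, this form takes the values
$$
3,\qquad4,\qquad5,\qquad12,\qquad31,\qquad85525=5^2\cdot11\cdot311.
$$
The primes $3,5,31$ are excluded by hypothesis. The polynomial~$P$ is reducible modulo~$2$ and~$11$, and also modulo $311$, since $P(51)=311\cdot418$. This is a contradiction.

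\medskip
Proposition~\ref{plift} and Lemma~\ref{lcube} now give the theorem. \qed

\medskip
For $p\equiv2\pmod3$ the number $(10p+1)/3$ is an integer, and $[x^{(1)}]=[\lambda]^{-(10p+1)/3}$. Together with (A1) this proves~\eqref{eexample}.

\section{Proof of Theorem~\ref{thrat}}
\label{srat}

Put $\eta_1=\mu_1/\mu_3$ and $\eta_2=\mu_2/\mu_3$. The~$\mu_i$ are distinct modulo any prime of~$\K$ above~$p$. Hence reducing $(x_1/x_3,x_2/x_3)$ modulo that prime defines an injective homomorphism on~$G$. Condition~(a) therefore says that the order of $[\mu]$ is coprime to~$3$.

\subsection{The equivalence}

Assume~(a), and let $a\in\{1/3,-5/3\}$. Then $[\mu]^{3a}=[\lambda]^\ell$ for some~$\ell$. By~\eqref{elog}, Lemma~\ref{lrecentre} applies with $x=\mu^{3a}$ and $M=aL$. As $\tau(x)=0$, for $n\equiv\ell\pmod N$ we obtain
$$
T(n)=c\,\tau\Bigl(x\bigl(\exp((n-a)L)-1\bigr)\Bigr)\in(n-a)p\Z_p.
$$
This is~(b). Clearly (b) implies~(c).

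Assume~(c). By Lemma~\ref{lratzero}, one of $[\mu]$ and $[\mu]^{-5}$ equals $[\mu]^{3\ell}$ for some~$\ell$. So the order of $[\mu]$ divides $3\ell-1$ or $3\ell+5$, which gives~(a).

\subsection{Some Kummer extensions}

We compute the density by the method of Hasse~\cite{Ha}. Let $\zeta_m$ denote a primitive $m$th root of unity.

\begin{lemma}
\label{lkummer}
If $\eta_1^u\eta_2^v$ is a cube in $\K(\zeta_{3^k})$ for some $k\ge1$, then~$u$ and~$v$ are divisible by~$3$.
\end{lemma}

\begin{proof}
Since $\zeta_3\notin\K$, a cube root of a non-cube of~$\K$ generates a non-normal extension of~$\K$, and so it cannot lie in $\K(\zeta_{3^k})$. Thus it suffices to consider cubes in~$\K$.

Let $D=\{e\in\Z^3:e_1+e_2+e_3=0\}$. Let~$H$ consist of those $e\in D$ for which $\mu_1^{e_1}\mu_2^{e_2}\mu_3^{e_3}$ is a cube in~$\K$. This is an $S_3$-stable subgroup containing $3D$, and we must show that $H=3D$.

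Suppose that $e\in H\smallsetminus3D$. Modulo~$3$ its coordinates are all equal or all distinct. Accordingly, either~$e$ or the difference of~$e$ and its cyclic shift is congruent to $\pm(1,1,1)$ modulo~$3$. Hence $(1,1,-2)\in H$, which means that $\mu_1\mu_2\mu_3^{-2}=2\mu_3^{-3}$ is a cube in~$\K$. Then the Galois field~$\K$ contains a cube root of~$2$, and therefore~$\zeta_3$, a contradiction.
\end{proof}

The group $\Gamma=\langle\eta_1,\eta_2\rangle$ is Galois-stable. For $k\ge1$ consider the Galois extensions of~$\Q$
$$
\E_k'=\K\bigl(\zeta_{3^k},\eta_1^{1/3^k},\eta_2^{1/3^k}\bigr),\qquad \E_k=\E_k'(\zeta_{3^{k+1}}).
$$
By Lemma~\ref{lkummer} and Kummer theory,
$$
V_k:=\Gal\bigl(\E_k/\K(\zeta_{3^{k+1}})\bigr)\cong\Gal\bigl(\E_k'/\K(\zeta_{3^k})\bigr)\cong\Hom\bigl(\Gamma,\langle\zeta_{3^k}\rangle\bigr)\cong(\Z/3^k\Z)^2.
$$
The quotient of $\Gal(\E_k/\Q)$ by~$V_k$ is $S_3\times(\Z/3^{k+1}\Z)^\times$, since~$3$ is unramified in~$\K$. In particular,
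$$
[\E_k:\Q]=12\cdot27^k,\qquad[\E_k:\E_k']=3.
$$

\subsection{The density}

We sort the primes by~$d$ and by $k=\nu_3(p^2-1)\ge1$, and apply Chebotarev's theorem. Summation over~$k$ is legitimate, because the primes with $k>k_0$ have density $3^{-k_0}$. Let~$\phi$ denote a Frobenius element at~$p$ in $\Gal(\E_k/\Q)$.

\paragraph{The case $d=3$}
By Lemma~\ref{lcube} the contribution is $2/9$.

\paragraph{The case $d=1$}
If $p\equiv2\pmod3$, then~(a) always holds. These are the primes of \cite[Theorem~1.5]{BLNOW}, and they contribute $1/12$.

If $p\equiv1\pmod3$, then~(a) says that $\eta_1,\eta_2$ are $3^k$th powers in~$\F_p$. So we count the primes for which~$\phi$ is one of the two non-trivial elements of $\Gal(\E_k/\E_k')$. They contribute
$$
\sum_{k\ge1}\frac{2}{12\cdot27^k}=\frac1{156}.
$$

\paragraph{The case $d=2$}
The image of~$\phi$ in $S_3\times(\Z/3^{k+1}\Z)^\times$ consists of a transposition and a residue which is $\pm1$ modulo~$3^k$ but not modulo $3^{k+1}$. There are $3\cdot4=12$ such pairs. Condition~(a) says that $\eta_1,\eta_2$ are $3^k$th powers in $\F_{p^2}$, that is, that~$\phi^2$ is trivial on~$\E_k'$.

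Fix one of the pairs. By symmetry we may assume that the transposition is $(1\,2)$. The lifts of the pair restrict bijectively onto a coset of~$V_k$ in $\Gal(\E_k'/\Q)$. This coset has order~$2$ in the quotient group, and $|V_k|$ is odd, so the coset contains an involution~$\phi_0$.

For $v\in V_k$ we have $(v\phi_0)^2=1$ if and only if $\phi_0v\phi_0^{-1}=v^{-1}$. Since~$\phi_0$ exchanges~$\eta_1$ and~$\eta_2$, it acts on $V_k\cong(\Z/3^k\Z)^2$ by $(v_1,v_2)\mapsto\pm(v_2,v_1)$. For either sign there are exactly~$3^k$ solutions~$v$. The contribution is
$$
\sum_{k\ge1}\frac{12\cdot3^k}{12\cdot27^k}=\frac18.
$$

Altogether, $\calS$ has density
$$
\frac29+\frac1{12}+\frac1{156}+\frac18=\frac{409}{936}.
$$
This completes the proof. \qed

\section{Proof of Theorem~\ref{thgrh}}
\label{sgrh}

Let $d=2$, and number the roots so that $\lambda_1\in\Z_p$. Then $[x]\mapsto x_2/x_1$ identifies~$G$ with $\F_{p^2}^\times$. Let $I(p)$ be the index in~$G$ of the subgroup generated by $[\lambda]$. The following lemma is an adaptation of Hooley's argument~\cite{Ho}.

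\begin{lemma}
\label{lindex}
Under the hypothesis of Theorem~\ref{thgrh}, we have $I(p)\le p^{1/3}$ for all primes with $d=2$ outside a set of density~$0$.
\end{lemma}

\begin{proof}
Let $q>3$ be a prime factor of $I(p)$. Then $q\mid p^2-1$, and $u=\lambda_2/\lambda_1$ is a $q$th power in $\F_{p^2}$. Put $\varepsilon=\lambda_2/\lambda_3$. In $\F_{p^2}$ we have $u^{p+1}=\lambda_1^{-3}$ and $u^{1-p}=\varepsilon$. Let~$\mathfrak p$ be the prime of degree one of $\Q(\lambda_1)$ above~$p$.
\begin{itemize}
\item If $q\mid p-1$, then~$\lambda_1$ is a $q$th power in~$\F_p$. So~$\mathfrak p$ splits completely in $\Q(\zeta_q,\lambda_1^{1/q})$.
\item If $q\mid p+1$, then all $q$th roots of~$\varepsilon$ lie in the norm-one subgroup of $\F_{p^2}^\times$. So the Frobenius of~$\mathfrak p$ in $\K(\zeta_q,\varepsilon^{1/q})/\Q(\lambda_1)$ is non-trivial on~$\K$ and inverts all these roots. This determines it uniquely.
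\end{itemize}
For large~$q$ both fields have degree $\asymp q^2$, and the logarithm of the absolute discriminant is $O(q^2\log q)$. By the conditional Chebotarev theorem of Lagarias and Odlyzko~\cite{LO}, the number of $p\le X$ with $q\mid I(p)$ is
$$
O\Bigl(\frac{X}{q^2\log X}+X^{1/2}\log(qX)\Bigr).
$$

Fix a large~$y$. We count the $p\le X$ for which $I(p)$ has a prime factor $q>y$.

For $q\le X^{1/2}(\log X)^{-2}$, summing the last bound gives $O(\pi(X)/y)+o(\pi(X))$.

For $X^{1/2}(\log X)^{-2}<q\le X^{1/2}\log X$ we use only $p\equiv\pm1\pmod q$. The Brun--Titchmarsh inequality gives $O(\pi(X)\sum_q1/q)=o(\pi(X))$.

For larger~$q$, the prime~$p$ divides the norm of $(\lambda_1^m-1)(\varepsilon^m-1)$ for some positive $m\le2X^{1/2}/\log X$. This non-zero integer has $O(m)$ prime factors, so there are $O(X/(\log X)^2)$ such~$p$.

Hence, outside a set of upper density $O(1/y)$, the index $I(p)$ divides the largest divisor of $p^2-1$ composed of primes up to~$y$. By Dirichlet's theorem this divisor exceeds $p^{1/3}$ only on a set of density~$0$. Now let $y\to\infty$.
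\end{proof}

A non-trivial character~$\chi$ of~$G$, extended by zero to non-units, is a non-principal Dirichlet character of $\F_p[X]$ modulo the cubic~\eqref{ecubic}. Its $L$-function is a polynomial of degree at most~$2$. By Weil's theorem (see \cite[Chapter~4]{Ro}) the inverse roots have modulus at most $\sqrt p$, and so
$$
\Bigl|\sum_{t=0}^{p-1}\chi(\mu-t)\Bigr|\le2\sqrt p.
$$
Exactly $p-1$ of the elements $\mu-t$ are units. Averaging over the characters trivial on $[\lambda]$, we see that at least $(p-1)/I(p)-2\sqrt p$ of them satisfy (A2). By Lemma~\ref{lindex}, this number is at least~$8$ outside a set of primes of density~$0$.

These units satisfy (A1) and have distinct classes in~$G$, so at most six of them violate (A4). If~$p$ is not a Wieferich prime, then $s=1$ and (A3) is automatic. Thus at least two of them are admissible, and Proposition~\ref{plift} gives an irrational zero.

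The primes with $d=2$ have density $1/2$, so the last assertion follows from Theorem~\ref{thirr}. \qed

\section{What remains open}
\label{sopen}

Part~(i) of Conjecture~\ref{cdens} is still open, even as regards infinitude. Our results show only that the set in question has upper density at most $527/936$. A lower bound would require many primes for which~$T$ has no unexpected $p$-adic zero, and our method only constructs zeros.

The density $409/936$ is exact for non-integral rational zeros. The density $2/9$ is only a lower bound for the failure of Conjecture~\ref{crat}, and Theorem~\ref{thgrh} suggests that the true value is much larger. The Wieferich alternative in that theorem comes from condition (A3). In Theorem~\ref{thirr} this condition holds for every~$s$, because the two points are products of powers of conjugates of~$\mu$. We do not know a pair of such points that serves for $d=2$.

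{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ba}
P.~Bacik, \textit{Twisted rational zeros and local-global principles for linear recurrence sequences}, arXiv:2609.16392 (2026).

\bibitem{BOPW}
P.~Bacik, J.~Ouaknine, D.~Purser and J.~Worrell, \textit{On the $p$-adic Skolem problem}, STACS 2026; arXiv:2504.14413.

\bibitem{BLP}
L.~Baker, F.~Luca and K.~Porrill, \textit{On periods of the Tribonacci sequence modulo primes}, arXiv:2609.22364 (2026).

\bibitem{Be}
F.~Beukers, \textit{The zero-multiplicity of ternary recurrences}, Compositio Math. \textbf{77} (1991), 165--177.

\bibitem{BLNOW}
Yu.~Bilu, F.~Luca, J.~Nieuwveld, J.~Ouaknine and J.~Worrell, \textit{On the $p$-adic zeros of the Tribonacci sequence}, Math. Comp. \textbf{93} (2024), 1333--1353. Numbering as in arXiv:2210.16959.

\bibitem{TRZ}
Yu.~Bilu, F.~Luca, J.~Nieuwveld, J.~Ouaknine and J.~Worrell, \textit{Twisted rational zeros of linear recurrence sequences}, J.~London Math. Soc. (2025). Numbering as in arXiv:2401.06537.

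\bibitem{Ha}
H.~Hasse, \textit{\"Uber die Dichte der Primzahlen $p$, f\"ur die eine vorgegebene ganzrationale Zahl $a\ne0$ von durch eine vorgegebene Primzahl $l\ne2$ teilbarer bzw.\ unteilbarer Ordnung mod.~$p$ ist}, Math. Ann. \textbf{162} (1965), 74--76.

\bibitem{Ho}
C.~Hooley, \textit{On Artin's conjecture}, J.~Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem{LO}
J.~C.~Lagarias and A.~M.~Odlyzko, \textit{Effective versions of the Chebotarev density theorem}, in: Algebraic Number Fields (A.~Fr\"ohlich, ed.), Academic Press, 1977, 409--464.

\bibitem{ML}
D.~Marques and T.~Lengyel, \textit{The $2$-adic order of the Tribonacci numbers and the equation $T_n=m!$}, J.~Integer Seq. \textbf{17} (2014), Article 14.10.1.

\bibitem{Ro}
M.~Rosen, \textit{Number Theory in Function Fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{ERH}
\textit{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460 (2026).

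\end{thebibliography}
}

\end{document}
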